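\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Rainbow cycles of prescribed length in properly edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a properly edge-colored $n$-vertex graph of average degree $d\ge C\log n\log\log n$ has a rainbow $2k$-cycle for every $k$ between $\log n$ and $d/C$. This strengthens the theorem of Alon, Buci\'c, Sauermann, Zakharov and Zamir, which gives one rainbow cycle of unspecified length. It also shows that the rainbow Tur\'an number of the $2k$-cycle is $\Theta(kn)$ for $\log n\log\log n\le k\le n/2$, where the previous upper bound was $O(k^2n)$.

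The same method shows that average degree $C\log(1/\eps)\log n$ forces a cycle that is rainbow apart from an $\eps$-fraction of its edges, an exponential improvement in $\eps$ on a result of Janzer and Sudakov. It also improves the bound for rainbow subdivisions of a fixed clique. The conjectured bound $O(n\log n)$ for rainbow cycles remains open.
\end{abstract}

\section{Introduction}
A subgraph of an edge-colored graph is \emph{rainbow} if no two of its edges share a color. For a family $\mathcal H$, the \emph{rainbow Tur\'an number} $\ex^*(n,\mathcal H)$ is the largest size of an $n$-vertex graph that has a proper edge coloring with no rainbow member of $\mathcal H$. It was introduced by Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}, who posed two problems about cycles. Throughout, logarithms are natural and $n\ge16$.

The first problem concerns the family $\mathcal C$ of all cycles. Hypercubes show that $\ex^*(n,\mathcal C)=\Omega(n\log n)$, and this is conjectured to be tight. After work in~\cite{DLS,J,T}, the upper bound $O(n\log^2n)$ was proved by Kim, Lee, Liu and Tran~\cite{KLLT} and by Janzer and Sudakov~\cite{JS}. The best known bound is $O(n\log n\log\log n)$. It is due to Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ}, and Lin~\cite{L} recently found a short proof. That theorem does not specify the length of the cycle. We do not lower its order of magnitude, but we show that the same density forces all even lengths in a long interval.

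\begin{theorem}\label{thm:cycle}
There is a constant $C$ such that every properly edge-colored $n$-vertex graph of average degree $d\ge C\log n\log\log n$ contains a rainbow $2k$-cycle for every integer $k$ with $\log n\le k\le d/C$.
\end{theorem}

Below this density, Janzer and Sudakov~\cite{JS} showed that average degree $O(\eps^{-1}\log n)$ forces a cycle of some length $\ell$ with more than $(1-\eps)\ell$ colors. We replace $\eps^{-1}$ by its logarithm.

\begin{theorem}\label{thm:almost}
There is a constant $C$ such that, for all $0<\eps\le1/2$, every properly edge-colored $n$-vertex graph of average degree at least $C\log(1/\eps)\log n$ contains a cycle of some length $\ell\le1600\log n$ with at least $(1-\eps)\ell$ distinct colors.
\end{theorem}

For $\eps<1/(1600\log n)$ this cycle is rainbow. So Theorem~\ref{thm:almost} extends the theorem of~\cite{ABSZZ} to all average degrees down to the conjectured order $\log n$.

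The second problem concerns a single even cycle $C_{2k}$. Janzer~\cite{J} proved that $\ex^*(n,C_{2k})=O_k(n^{1+1/k})$, and the constant was made polynomial in~\cite{KLLT}. Theorem~1.3 there gives $10^5k^3n^{1+1/k}$, while the abstract states $10^5k^2n^{1+1/k}$. We compare with the stronger of the two, which is $O(k^2n)$ for $k\ge\log n$. In the other direction, $K_{k-1,n-k+1}$ has no $2k$-cycle, so $\ex^*(n,C_{2k})\ge kn/4$ for $2\le k\le n/2$. We show that this lower bound has the right order for long cycles.

\begin{theorem}\label{thm:even}
There is a constant $C$ for which the following hold.
\begin{itemize}
\item[\rm(1)] If $k\ge\log n$, then $\ex^*(n,C_{2k})\le C(k+\log n\log\log n)\,n$. In particular,
\[
\ex^*(n,C_{2k})=\Theta(kn)\qquad\text{for }\log n\log\log n\le k\le n/2 .
\]
\item[\rm(2)] If $2\le k\le\log n$ and $t=(\log n)/k$, then $\ex^*(n,C_{2k})\le(2t)^{Ct}\,nk\log k$.
\end{itemize}
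\end{theorem}

Part (2) improves on $k^2n^{1+1/k}$ when $t\log(2t)=o(\log k)$. It gives nothing new for fixed $k$.

The outline of our proof comes from~\cite{ABSZZ}: split the colors at random, and show that in each part most vertices are reached from a common root by rainbow paths. Following Lin~\cite{L}, we measure growth by differentiating an expected logarithm with Russo's formula. Those two arguments record only which vertices are reached. We instead follow the function $e^{-\theta\ell}$, where $\ell$ is the rainbow distance from the root, and decrease $\theta$ as colors are added. This is a discrete form of the hypercontractivity arguments of Gross~\cite{G} and of Bobkov, Gentil and Ledoux~\cite{BGL}. It requires a Sobolev-type inequality in place of edge expansion. We obtain one by replacing the extremal subgraphs of Tomon~\cite{T} with an extremal vertex weighting for the harmonic mean. The exact length then comes from sliding along a long path, in the spirit of Bondy and Simonovits~\cite{BS}.

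The construction can be nested, as in Mader's argument for subdivisions~\cite{M}. Kuang and Wang~\cite{KW} found a rainbow subdivision of $K_m$, with paths of length $O(\log n\log\log n)$, at average degree $O(m^2\log n(\log\log n)^6)$. For fixed $m$ we improve both the degree and the length, although our dependence on $m$ is much worse.

\begin{theorem}\label{thm:sub}
For every $m$ there is $A_m$ such that the following holds. If a properly edge-colored $n$-vertex graph has average degree $d\ge A_m\log n\log\log n$, and $k$ is an integer with $\log n\le k\le d/A_m$, then it contains a rainbow subdivision of $K_m$ in which every edge is replaced by a path of length exactly $2k$.
\end{theorem}

\section{The key distance inequality}\label{sec:key}
From now on, all colorings are proper edge colorings. For a real parameter $r\ge1$, put
\[
s=\frac r{r+1},\qquad \nu=2+\frac{\log n}{r},\qquad L=32\,r\log\nu .
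\]
Sums over $(u,v)$ run over ordered pairs of adjacent vertices. For a probability vector $\pi$ and a function $f$, we write $\pi(f)=\sum_v\pi(v)f(v)$.

Let $G$ be a graph with at most $n$ vertices, and let $\pi$ be a positive probability vector on $V(G)$. Fix a \emph{root} $x$ at which $\pi$ is largest, and put $h=\log(1/\pi(x))\le\log n$. An \emph{$(r,\lambda)$-weighting} of $G$ consists of such a $\pi$ and numbers $a(u,v)\ge0$ with the following properties, where $\Delta=\lambda e^{h/r}$.
\begin{itemize}
\item[(W1)] The \emph{weight} $\mu(uv)=a(u,v)+a(v,u)$ of each edge is at most $\min\{\pi(u),\pi(v)\}$.
\item[(W2)] $\sum_va(u,v)=\Delta\pi(u)$ for every $u$. In particular, the total weight of the edges is $\Delta$.
\item[(W3)] For all $f\colon V(G)\to[0,\infty)$ and $\theta>0$,
\[
\pi(f^s)^{1/s}\ \ge\ \frac{e^{-\min\{\theta,\theta^2\}}}{\Delta}\sum_{(u,v)}a(u,v)\min\{f(u),e^\theta f(v)\}.
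\]
\end{itemize}

Suppose that $G$ is colored, and let $\Omega$ be the disjoint union of $V(G)$ and the set of colors. For $S\subseteq\Omega$, an \emph{$S$-path} is a rainbow path that starts at $x$ and has all its colors and internal vertices in $S$. Let $\ell_S(v)$ be the least length of an $S$-path ending at $v$, or $\infty$ if there is none. Define
\[
f_S=e^{-\theta\ell_S},\qquad Z(S,\theta)=\pi(f_S),\qquad \Psi(p,\theta)=-\E\log Z(S,\theta),
\]
where the random set $S$ contains each element of $\Omega$ independently with probability $p$. Both $f_S$ and $Z$ increase with $S$, and $f_S(x)=1$. Hence $0\le\Psi\le h$ and $\Psi$ is nonincreasing in $p$.

\begin{lemma}\label{lem:key}
Suppose that $G$ has an $(r,\lambda)$-weighting with $\lambda\ge10^6$. Then
\[
\Psi(1/4,\theta)\le L\theta\qquad\text{whenever}\qquad\theta\ge\nu\exp\Big(-\frac{\lambda}{10^6r}\Big).
\]
\end{lemma}

\begin{proof}
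We write $Z(S)$ when $\theta$ is fixed, and $S\pm\omega$ for $S$ with $\omega$ added or removed. Put
\[
D_S(u,v)=\max\{0,\ e^{-\theta}f_S(u)-f_S(v)\}.
\]
This is positive exactly when $\ell_S(v)>\ell_S(u)+1$. The first claim shows that such pairs make $\Psi$ decrease.

\begin{claim}\label{cl:russo}
Let $0<p<1$ and $\theta>0$. Suppose that $0\le b(u,v)\le\min\{\pi(u),\pi(v)\}$ for all $(u,v)$, and that $e^{-\theta}\sum_vb(u,v)\le R$ for all $u$. Then
\[
\E\,\frac{\sum_{(u,v)}b(u,v)D_S(u,v)}{Z(S)+R}\ \le\ -\frac4p\,\partial_p\Psi(p,\theta).
\]
\end{claim}

\begin{proof}[Proof of the claim]
Differentiating the expectation (Russo's formula) gives
\[
-\partial_p\Psi=\sum_{\omega\in\Omega}\E\log\frac{Z(S+\omega)}{Z(S-\omega)}=I_{\rm c}+I_{\rm v},
\]
where $I_{\rm c}$ and $I_{\rm v}$ collect the terms of the colors and of the vertices. Put $Y_u(S)=\sum_vb(u,v)D_S(u,v)$, so that $Y_u(S)\le R$. We shall use $\min\{1,z-1\}\le2\log z$ for $z\ge1$.

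First let $u\in S$, and let $uv$ have color $c$. An $(S-c)$-path to $u$ either passes through $v$ or extends along $uv$ to an $(S+c)$-path. Thus $f_{S+c}(v)\ge e^{-\theta}f_{S-c}(u)$, and so
\[
D_S(u,v)\le\big(f_S(u)-f_{S-c}(u)\big)+\big(f_{S+c}(v)-f_S(v)\big).
\]
The edges of color $c$ form a matching. Hence the sum of $b(u,v)D_S(u,v)$ over the pairs of color $c$ with $u\in S$ is at most $Z(S+c)-Z(S-c)$. It is also at most $Z(S)$, because $D_S(u,v)\le f_S(u)$. After division by $Z(S)$, it is therefore at most $2\log(Z(S+c)/Z(S-c))$. Summing over $c$ gives
\begin{equation}\label{eq:in}
\E\sum_{u\in S}\frac{Y_u(S)}{Z(S)}\le2I_{\rm c}.
\end{equation}

Now let $u\notin S$. As $D_S(u,v)\le D_{S+u}(u,v)+f_{S+u}(v)-f_S(v)$, we have
$Y_u(S)\le Y_u(S+u)+Z(S+u)-Z(S)$. It follows that
\[
\frac{Y_u(S)}{Z(S)+R}\le2\,\frac{Y_u(S+u)}{Z(S+u)}+2\log\frac{Z(S+u)}{Z(S)}
\]
when $Z(S+u)\le2Z(S)$. This inequality also holds when $Z(S+u)>2Z(S)$, since its left side is at most $1$. Sum it over $u\notin S$ and take expectations. A set $S$ not containing $u$ is $(1-p)/p$ times as likely as $S+u$, so by~\eqref{eq:in} the result is at most $4\frac{1-p}pI_{\rm c}+2I_{\rm v}$. Adding~\eqref{eq:in} proves the claim.
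\end{proof}

Put $\theta_0=1+h/(2r)\le\nu$ and $\tau=6000/\lambda$.

\begin{claim}\label{cl:step}
For $1/8\le p\le1/4$ and $0<\theta\le\theta_0$,
\[
\frac1s\Psi(p,s\theta)\le\Psi(p,\theta)-\tau\,\partial_p\Psi(p,\theta)+\min\{\theta,\theta^2\}+e^{-\lambda/64}.
\]
\end{claim}

\begin{proof}[Proof of the claim]
Write $Z=Z(S,\theta)$ and $X=\frac{e^\theta}{\Delta Z}\sum_{(u,v)}a(u,v)D_S(u,v)$. By (W2), and (W3) applied to $f_S$,
\[
Z(S,s\theta)^{1/s}\ge e^{-\min\{\theta,\theta^2\}}(1-X)Z.
\]
We also have $Z(S,s\theta)^{1/s}\ge Z^{1+1/r}\ge e^{-h/r}Z$. Since $-\log(1-X)\le2X$ for $X\le1/2$, the two bounds give
\begin{equation}\label{eq:point}
-\frac1s\log Z(S,s\theta)\le-\log Z+\min\{\theta,\theta^2\}+\min\Big\{\frac hr,\ 2\Big(1+\frac hr\Big)X\Big\}.
\end{equation}

Let $R=e^{-\theta}\Delta\pi(x)$. Let $W$ be the sum of $\pi(v)/\pi(x)$ over the neighbors $v$ of $x$ for which the color of $xv$ lies in $S$. This is a sum of independent variables in $[0,1]$, and $\E W\ge p\Delta\ge\Delta/8$ by (W1) and (W2). By Chernoff's inequality, $W<\Delta/16$ has probability at most $e^{-\Delta/64}$. As $\Delta\ge\lambda+64h/r$, this event contributes at most $\frac hre^{-\Delta/64}\le e^{-\lambda/64}$ to the expectation of the last term in~\eqref{eq:point}.

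Outside this event, $Z\ge e^{-\theta}\pi(x)W\ge R/16$, so $Z+R\le17Z$. By Claim~\ref{cl:russo} with $b=a$, the remaining contribution is at most
\[
2\Big(1+\frac hr\Big)\frac{e^\theta}\Delta\cdot17\cdot32\cdot(-\partial_p\Psi)\le-\tau\,\partial_p\Psi.
\]
Here we used $2(1+h/r)e^\theta\le4e\cdot e^{h/r}\le11\Delta/\lambda$.
\end{proof}

We now iterate. Let $N=\lfloor\lambda/10^5\rfloor$, $\theta_j=s^j\theta_0$ and $w_j(p)=\Psi(p,\theta_j)/\theta_j$. For $j\le N$ we have $\min\{\theta_j,\theta_j^2\}\ge4^{-N}\ge e^{-\lambda/64}$. Claim~\ref{cl:step} therefore gives
\[
w_{j+1}\le w_j-\tau w_j'+2\min\{1,\theta_j\}\qquad\text{on }[1/8,1/4].
\]
Let $\gamma_j(t)=t^je^{-t/\tau}/(j!\,\tau^{j+1})$. This is a probability density on $[0,\infty)$ with mean $(j+1)\tau$, and it satisfies $\gamma_{j+1}+\tau\gamma_{j+1}'=\gamma_j$ and $\gamma_{j+1}(0)=0$. Put
\[
J_j=\int_0^{1/8}\gamma_j(t)\,w_j(1/8+t)\,dt.
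\]
Integrating by parts and dropping the nonpositive boundary term at $t=1/8$, we get $J_{j+1}\le J_j+2\min\{1,\theta_j\}$.

We have $J_0\le h/\theta_0\le2r$. Since $\log(1/s)\ge1/(2r)$, at most $2r\log\nu+1$ of the $\theta_j$ exceed $1$, and the others sum to at most $r+1$. Hence $J_{N-1}\le8r+4r\log\nu$. The mean of $\gamma_{N-1}$ is $N\tau\le1/16$, so at least half of its mass lies in $[0,1/8]$. As $w_{N-1}$ is nonnegative and nonincreasing,
\[
w_{N-1}(1/4)\le2J_{N-1}\le16r+8r\log\nu\le L.
\]
Finally, $\theta_{N-1}\le\nu e^{-(N-1)/(2r)}\le\nu e^{-\lambda/(10^6r)}$, and $\Psi(p,\theta)/\theta$ is nonincreasing in $\theta$ by the power mean inequality. The lemma follows.
\end{proof}

\section{Regularization}
To see what a weighting asks for, let $G$ be $d$-regular on $n$ vertices, with $\pi$ and $a$ constant. For the indicator function of a set $U$, property (W3) says that $G[U]$ has average degree at most $d(|U|/n)^{1/r}$. This can be arranged by passing to an extremal subgraph, as in~\cite{T}. But that subgraph need not be regular, and an inequality for sets leads only to the factor $e^{-\theta}$ in (W3). We need $e^{-\theta^2}$, since this is what makes the errors in Lemma~\ref{lem:key} summable. We therefore optimize over vertex weights.

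\begin{lemma}\label{lem:reg}
Let $r\ge1$. Every graph $G$ with at most $n$ vertices and average degree $d>0$ has an induced subgraph with an $(r,\lambda)$-weighting, where $\lambda\ge dn^{-1/r}/4$.
\end{lemma}

\begin{proof}
Let $M(y,z)=yz/(y+z)$, with $M(0,0)=0$. For $g\colon V(G)\to[0,\infty)$, put
\[
\Lambda(g)=\sum_{uv\in E(G)}M(g_u,g_v).
\]
Choose $g$ to maximize $\Lambda(g)$ subject to $\sum_vg_v^s=1$, and let $\lambda$ be the maximum. The constant function shows that $\lambda\ge dn^{-1/r}/4$. Pass to the subgraph induced by the support of $g$, and put $\pi(v)=g_v^s$. As $\Lambda$ is homogeneous of degree one, every $f\ge0$ satisfies
\begin{equation}\label{eq:max}
\Lambda(gf)\le\lambda\,\pi(f^s)^{1/s},
\end{equation}
with equality for $f\equiv1$. Differentiating with respect to $f(u)$ at $f\equiv1$ gives
\[
\sum_vq(u,v)=\lambda\pi(u),\qquad\text{where}\quad q(u,v)=\frac{g_ug_v^2}{(g_u+g_v)^2}.
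\]
Set $a=e^{h/r}q$. Then (W2) holds. So does (W1), because
\[
q(u,v)+q(v,u)=M(g_u,g_v)\le\min\{g_u,g_v\}\quad\text{and}\quad g_v=\pi(v)^{1+1/r}\le e^{-h/r}\pi(v).
\]

For (W3), consider an edge $uv$ with $f(u)>0$ and $t=f(v)/f(u)\le1$. Direct calculation gives
\[
M\big(g_uf(u),g_vf(v)\big)=q(u,v)f(u)+q(v,u)f(v)-\frac{M(g_u,g_v)^2\,(f(u)-f(v))^2}{g_uf(u)+g_vf(v)}.
\]
Since $M(g_u,g_v)^2=g_uq(u,v)$, the subtracted term is at most $q(u,v)f(u)(1-t)^2$. Let $\beta=e^{-\theta}(2-e^{-\theta})\le1$. On $[0,1]$ we have $1-(1-t)^2\ge\beta\min\{1,e^\theta t\}$. Hence
\[
M\big(g_uf(u),g_vf(v)\big)\ge\beta\,q(u,v)\min\{f(u),e^\theta f(v)\}+\beta\,q(v,u)\min\{f(v),e^\theta f(u)\}.
\]
This is symmetric in $u$ and $v$, and is trivial if $f(u)=f(v)=0$, so it holds for every edge. Summing it and using~\eqref{eq:max} gives (W3) with $\beta$ in place of $e^{-\min\{\theta,\theta^2\}}$. It remains to note that $-\log\beta$ vanishes at $\theta=0$ and has derivative $(2-2e^{-\theta})/(2-e^{-\theta})\le\min\{1,2\theta\}$.
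\end{proof}

The next lemma converts weights back into degrees.

\begin{lemma}\label{lem:core}
In a graph with a weighting, every edge set $F$ of total weight at least $D>0$ contains a subgraph of minimum degree at least $D$.
\end{lemma}

\begin{proof}
Let $U_t=\{v:\pi(v)>t\}$. By (W1),
\[
\int_0^1e(F[U_t])\,dt=\sum_{uv\in F}\min\{\pi(u),\pi(v)\}\ge D=D\int_0^1|U_t|\,dt.
\]
So $e(F[U_t])\ge D|U_t|>0$ for some $t$. Now repeatedly delete vertices of degree less than $D$.
\end{proof}

\section{Proofs of the main results}
We first find a dense subgraph in which any two vertices are joined from outside by a short rainbow path, whose length changes slowly as one end moves.

\begin{lemma}\label{lem:connect}
Let $r\ge1$, and let $G$ be a colored graph with at most $n$ vertices and average degree $d\ge10^8(L+r\log r)n^{1/r}$. Then there are a subgraph $H$ of minimum degree at least $dn^{-1/r}/200$ and functions $\ell_1,\ell_2\colon V(H)\to[1,1001L]$ with the following properties.
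\begin{itemize}
\item[\rm(1)] $|\ell_2(u)-\ell_2(v)|\le1$ for every edge $uv$ of $H$.
\item[\rm(2)] For all $u,v\in V(H)$, there is a rainbow path in $G$ from $u$ to $v$ of length $\ell_1(u)+\ell_2(v)$ whose colors and internal vertices do not appear in $H$. If $u=v$, this is a rainbow cycle through $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to the weighted subgraph of Lemma~\ref{lem:reg}, so that $\Delta\ge\lambda\ge2\cdot10^7(L+r\log r)$. Let $T=1000L$ and $\theta=1/T$. Since $T\le r\nu^{16}$, we have $r\log(\nu T)\le r\log r+L$. So Lemma~\ref{lem:key} applies and gives $\Psi(1/4,\theta)\le L/T$. By the mean value theorem, there is $p\in[1/4,1/3]$ with
\[
\Psi(p,\theta)\le L/T\qquad\text{and}\qquad-\partial_p\Psi(p,\theta)\le12L/T.
\]
Let $S$ be the random set with this $p$. Call an edge \emph{good for $S$} if the values of $\ell_S$ at its ends are at most $T+1$ and differ by at most $1$. Any other edge is of one of the following two types.

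In the first type, $\ell_S>T$ at both ends. By (W2), such edges have total weight at most
\[
\Delta\,\pi(\{\ell_S>T\})\le2\Delta(1-Z)\le-2\Delta\log Z .
\]
The expectation of this is at most $0.002\Delta$.

In the second type, the ends can be named so that $\ell_S(u)\le T$ and $\ell_S(v)\ge\ell_S(u)+2$. Then $D_S(u,v)\ge e^{-2}(1-e^{-\theta})\ge1/(15T)$. Apply Claim~\ref{cl:russo} with $b(u,v)=\mu(uv)$ and $R=1$, which (W1) permits. As $Z+R\le2$, these edges have expected total weight at most
\[
15T\cdot2\cdot16\cdot12L/T\le6000L\le0.001\Delta.
\]

Now place each element of $\Omega$ independently in $S_1$, $S_2$ or $S_3$, with probabilities $p$, $p$ and $1-2p\ge1/3$. Let $F$ be the set of edges that are good for both $S_1$ and $S_2$ and have their color and both ends in $S_3$. Its expected weight is at least $\Delta/27-0.006\Delta\ge0.03\Delta$. Fix an outcome attaining this bound, apply Lemma~\ref{lem:core}, and delete $x$ if it is present. The resulting graph $H$ has minimum degree at least $0.03\Delta-1\ge\lambda/50\ge dn^{-1/r}/200$.

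Take $\ell_i=\ell_{S_i}$. The bound on $\ell_i$ and property (1) hold because the edges of $H$ are good. For (2), join a shortest $S_1$-path to $u$ and a shortest $S_2$-path to $v$ at $x$. Their colors and internal vertices lie in $S_1$ and $S_2$ respectively, while the colors and vertices of $H$ lie in $S_3$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $r\ge1$ and let $k\ge1001L$ be an integer. Every colored $n$-vertex graph of average degree at least $10^9(k+r\log r)n^{1/r}$ contains a rainbow $2k$-cycle.
\end{lemma}

\begin{proof}
Keep a bipartite subgraph with at least half of the edges and apply Lemma~\ref{lem:connect}. The graph $H$ has minimum degree greater than $4k$, so we can greedily find a rainbow path $y_0y_1\dots y_{2k}$ in it. For each $j$, the path $y_0\dots y_j$ and the connection from $y_0$ to $y_j$ in Lemma~\ref{lem:connect}(2) form a rainbow cycle of length
\[
\phi(j)=j+\ell_1(y_0)+\ell_2(y_j).
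\]
The graph is bipartite, so $\phi(j)$ is even. Moreover $\phi(0)\le2002L\le2k\le\phi(2k)$, and $\phi(j+1)\le\phi(j)+2$ by Lemma~\ref{lem:connect}(1). Hence the first $j$ with $\phi(j)\ge2k$ has $\phi(j)=2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Fix $0<\delta<1$ with $32032\,\delta\log(2+1/\delta)\le1$, and let $r=\delta\log n$. If $r<1$, then $n$ is bounded and the theorem is vacuous for large $C$. Otherwise
\begin{equation}\label{eq:r}
1001L\le\log n,\qquad n^{1/r}=e^{1/\delta},\qquad r\log r\le\log n\log\log n,
\end{equation}
and Lemma~\ref{lem:exact} applies with $C=2\cdot10^9e^{1/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Part (1) follows from Theorem~\ref{thm:cycle} and the lower bound in the introduction. For part (2), let $A=10^6$ and $r=k/(A\log(2t))$, so that $n^{1/r}=(2t)^{At}$. If $r<1$, this exceeds $n$ and the bound is trivial. Otherwise
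\[
\nu=2+At\log(2t)\le A(2t)^2\le(2t)^{22},
\]
so $1001L\le32032\cdot22\,k/A\le k$. Since $k+r\log r\le3k\log k$, Lemma~\ref{lem:exact} gives $\ex^*(n,C_{2k})\le3\cdot10^9(2t)^{At}nk\log k$. As $(2t)^t\ge2$, the constant can be absorbed into the exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $r=\log n$, so that $\nu=3$ and $L\le36r$, and let $B=4000/\eps$. Pass to the weighted subgraph of Lemma~\ref{lem:reg}. For large $C$ we have $\lambda\ge10^6r\log(3B^2)$, so Lemma~\ref{lem:key} gives $B^2\Psi(1/4,B^{-2})\le36r$.

We now allow an $S$-path to be continued along arbitrary edges, at a price of $B$ each. Define
\[
\rho_S(v)=\min_w\big(\ell_S(w)+B\operatorname{dist}(w,v)\big),\qquad\Phi_S(\theta)=-\frac1\theta\log\pi(e^{-\theta\rho_S}).
\]
Since $\rho_S\le\ell_S$, we have $\E\,\Phi_S(B^{-2})\le36r$ for $p=1/4$. Since $\rho_S(v)\le\rho_S(u)+B$ on every edge, (W2) and (W3), applied to $e^{-\theta\rho_S}$ with parameter $B\theta$, give
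\[
\Phi_S(s\theta)\le\Phi_S(\theta)+B^2\theta.
\]
Iterate this from $\theta=B^{-2}$. The errors sum to $r+1$, and $\Phi_S(\theta)\to\pi(\rho_S)$ as $\theta\to0$. Therefore $\E\,\pi(\rho_S)\le38r$.

Split $\Omega$ at random into $S_1,S_2,S_3$, with probabilities $1/4,1/4,1/2$. Call $v$ \emph{near} if $\rho_{S_1}(v)+\rho_{S_2}(v)\le760r$. By Markov's inequality, the vertices that are not near have expected $\pi$-measure at most $0.1$. So by (W2), for some outcome the edges with color in $S_3$ and at least one near end have weight at least $0.4\Delta$. By Lemma~\ref{lem:core} and a greedy choice, these edges contain a rainbow path of length $\lceil r\rceil+2$. Deleting its first or last vertex if necessary, we obtain a path $Q$ of length between $r$ and $r+3$ whose ends $y_1,y_2$ are near.

For $i=1,2$, join $x$ to $y_i$ by an $S_i$-path $P_i$ followed by a walk of length at most $760r/B$, with total length at most $760r$. Together with $Q$, this gives a closed walk of length at most $1600r$. The edge set $E_0$ of $P_1\cup Q\cup P_2$ is rainbow and has at least $r$ edges. The two extra walks have at most $\eps r/2$ steps in total.

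Let $E_1$ be the set of edges that the closed walk uses an odd number of times. Then $|E_1|\ge r/2$ and $|E_1\setminus E_0|\le\eps r/2$. All degrees in $E_1$ are even, so it decomposes into cycles. One of them has at most an $\eps$-fraction of its edges outside $E_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Choose $r$ as in~\eqref{eq:r}, and let $g=\binom m2$. Let $H_0$ be a bipartite subgraph with at least half of the edges. If $A_m$ is large, we can apply Lemma~\ref{lem:connect} $g$ times, losing a factor of at most $200e^{1/\delta}$ in the degree each time. This gives $H_0\supseteq H_1\supseteq\dots\supseteq H_g$, where $H_g$ has minimum degree greater than $m+4gk$.

Choose $m$ branch vertices on one side of $H_g$, and enumerate their pairs as $u_iv_i$ for $1\le i\le g$. Greedily choose paths $Q_i$ of length $2k$ in $H_g$, starting at $u_i$, so that their union is rainbow and all their non-initial vertices are distinct non-branch vertices.

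Write $Q_i=y_0\dots y_{2k}$, and let $\ell_1,\ell_2$ be the functions from the $i$-th application of the lemma. Following $Q_i$ to $y_j$ and then the connection between $v_i$ and $y_j$ gives a path from $u_i$ to $v_i$. Its length $j+\ell_1(v_i)+\ell_2(y_j)$ is even, so as in Lemma~\ref{lem:exact} it equals $2k$ for some $j$. The $i$-th connection lies in $H_{i-1}$, and its colors and internal vertices avoid $H_i$. Since $H_i$ contains all later connections and all of $Q_1,\dots,Q_g$, the $g$ resulting paths form a rainbow subdivision.
\end{proof}

It would be natural to expect that $\ex^*(n,C_{2k})=O(kn^{1+1/k})$ for all $n$ and $k$. Theorem~\ref{thm:even} proves this for $k\ge\log n\log\log n$. We have not been able to prove it for $k=\lceil\log n\rceil$, where it would imply $\ex^*(n,\mathcal C)=O(n\log n)$. In our argument the factor $\log\log n$ comes only from the number of steps needed to bring $\theta$ down to order $1/L$ in Lemma~\ref{lem:key}. By~\cite[Section~10]{ABSZZ}, a random half of the colors can fail to span a large component even in an expander of average degree $\log n(\log\log n)^{1-o(1)}$. Removing the factor therefore seems to need something other than a random split of the colors.

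\end{document}
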